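\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newcommand{\example}[3]{\medskip\noindent{\bf Example #1.} ({\it #2}) #3 \qed\medskip}

\newcommand{\LP}{\mathcal{L}}
\newcommand{\IND}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\title{Cost Sharing Characterizes the Correlation Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correlation gap of a cost function is the factor by which its expected cost can grow when independent demands are replaced by arbitrarily correlated demands with the same marginals. Agrawal, Ding, Saberi and Ye proved that the gap is small if the function has a summable, cross-monotone cost-sharing scheme. We prove a converse. Cross-monotonicity is not necessary, but one of its consequences is: the shares quoted to newcomers one at a time should suffice to serve any group of them together. For every nondecreasing subadditive function on $n$ elements, the correlation gap and the quality of the best summable scheme with this property agree within a factor $O(\log^4 n)$. The scheme is deterministic, uses no distribution, and works for every set and every order of arrival. A loss of $\Omega(\log n/\log\log n)$ is unavoidable. The proof rests on a container theorem for the low-cost sets of a function with small gap. The same theorem shows that every correlation gap bound for such functions, and every contention resolution guarantee for a downward-closed family, extends from independent to negatively correlated distributions with a polylogarithmic loss.
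\end{abstract}

\section{Introduction}
In many planning problems a decision $x$ has to be fixed before it is known which clients $S\subseteq V$ will need service, and the aim is to minimize an expected cost $\E[f(x,S)]$. Often the only reliable data are the probabilities $p_i=\Pr(i\in S)$. A cautious planner then solves the correlation robust problem
\begin{equation}\label{eq:robust}
\min_x\ \max_{\mathcal D}\ \E_{S\sim\mathcal D}[f(x,S)],
\end{equation}
where $\mathcal D$ ranges over all distributions with marginals $p$. It is much more convenient to pretend that the clients are independent. Agrawal, Ding, Saberi and Ye \cite{ADSY10} introduced the \emph{correlation gap} to measure the risk of doing so. If no correlation can raise the expected cost of any decision by more than a factor $\kappa$, then the decision that is optimal for independent clients is a $\kappa$-approximation for \eqref{eq:robust}.

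Their main theorem bounds the gap by $\eta\beta\frac{e}{e-1}$ for nondecreasing functions with a cross-monotone, $\beta$-budget balanced, $\eta$-summable cost-sharing scheme; see also the journal version \cite{ADSY12}. They also showed that the gap of a subadditive function can be nearly $\sqrt n$, where $n=|V|$. The gap has since become a standard tool in mechanism design \cite{Yan11} and in randomized rounding. For weighted rank functions it is equivalent, by linear programming duality, to the existence of a contention resolution scheme tailored to each vector $p$ \cite{CVZ14}.

The theorem of \cite{ADSY10} gives a sufficient condition, and it leaves a basic question open. Is cost sharing only a convenient way to bound the gap, or is it present whenever correlations can be ignored? The two notions look quite different. The gap is about random sets with known marginals. A summable scheme knows no distribution, and it must work for every set in every order. We show that for subadditive costs they are nevertheless equivalent up to logarithmic factors, once cross-monotonicity is replaced by a weaker property that we call \emph{recovery}. To our knowledge no converse of this kind was known.

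Our results are as follows.
\begin{itemize}
\item {\it A characterization of the functions with small gap:} An $\eta$-summable scheme with $\beta$-recovery bounds the correlation gap by $\beta(1+\eta)$. Conversely, every nondecreasing subadditive function with gap $\kappa$ has such a scheme with $\eta=O(\log n)$ and $\beta=O(\kappa\log^3 n)$.

\item {\it Limits of any converse:} There is a function with gap at most $4$ whose cross-monotone schemes all have $\beta=\Omega(n^{1/4})$. There is a function with gap at most $2$ for which even our schemes need $\beta(1+\eta)=\Omega(\log n/\log\log n)$.

\item {\it A container theorem:} If the gap is small, then the sets of low cost are captured by a small family of containers, inside each of which every additional client is cheap.

\item {\it Independence is not needed:} Suppose only that a random set misses each $A\subseteq V$ with probability at most $\exp(-\sum_{i\in A}p_i)$. Then the worst-case expected cost is at most $O(\kappa\log^5 n)$ times its expected cost. This gives contention resolution schemes under negative correlation for every downward-closed family that has them under independence. Qiu and Singla \cite{QS22} proved lossless statements of this kind for submodular functions and matroids, under a stronger form of negative dependence.
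\end{itemize}
These are existence results. We make no claim about running time, and we do not determine the correct power of the logarithm.

Section 2 fixes notation and shows that cross-monotonicity has to be given up. Section 3 states the main theorem and its consequences, and Section 4 proves it. Section 5 treats negatively correlated distributions.

\section{Correlation Gap}
The decision $x$ plays no role in the arguments, so we fix it and write $f(S)$. Throughout, $V=\{1,\dots,n\}$ with $n\ge2$, $\Lambda=\lceil\log_2 n\rceil$, and $f:2^V\to\mathbb R_{\ge0}$ is nondecreasing. We allow $f(\emptyset)>0$. The function is \emph{subadditive} if $f(S\cup T)\le f(S)+f(T)$ for all $S,T$. For a vector $\lambda$ we write $\lambda(T)=\sum_{i\in T}\lambda_i$. All implied constants are absolute.

For $p\in[0,1]^V$, let $R(p)$ contain each $i$ independently with probability $p_i$, and put $\IND(p)=\E f(R(p))$. Let $\LP(p)$ be the maximum of $\E f(S)$ over random sets $S$ with marginals $p$. The \emph{correlation gap} $\kappa(f)$ is the least $\kappa\ge1$ such that
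\[
\LP(p)\le\kappa\,\IND(p)\qquad\text{for all }p\in[0,1]^V .
\]

We recall the schemes of \cite{ADSY10}. They give each $i\in S$ a share $\chi(i,S,\sigma)\ge0$, which may depend on an ordering $\sigma$ of $S$. A scheme is \emph{$\beta$-budget balanced} if the shares in $S$ total between $f(S)/\beta$ and $f(S)$. It is \emph{cross-monotone} if no share increases when further elements are inserted anywhere in $\sigma$. These two properties give $f(\bigcup_jS_j)\le\beta\sum_jf(S_j)$ for any sets $S_j$. So subadditive functions are the natural setting for a converse.

A literal converse is false, as the following example shows. The lower bound in it is the symmetrization argument that Immorlica, Mahdian and Mirrokni \cite{IMM08} used for vertex cover.

\example{1}{Matchings: constant gap without cross-monotone shares}{Let $V$ be the edge set of the complete bipartite graph with $m^2+m$ vertices on each side. Let $f(S)$ be the size of a maximum matching in $S$, which is also the size of a minimum vertex cover. We verify in Section 3 that $\kappa(f)\le4$.

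Take any cross-monotone, $\beta$-budget balanced scheme. Average it over a uniformly random ordering of $V$ and a uniformly random automorphism of the graph. The result is still cross-monotone and $\beta$-budget balanced, and it is symmetric. Hence an edge has share at most $1/a$ in every set in which it belongs to a star with $a$ edges.

Split the left side into sets $A$ and $C$ of sizes $m$ and $m^2$, and let $B$ consist of $m^2$ right vertices. Let $S$ consist of all edges between $A$ and $B$, together with a perfect matching between $C$ and $B$. Then $f(S)=m^2$. The $m$ stars centered in $A$ pay at most $m$ in total. Each matching edge lies in a star with $m+1$ edges centered in $B$, so these edges pay less than $m$ in total. Thus $\beta>m/2=\Omega(n^{1/4})$.}

\section{The class of functions with low correlation gap}
By a \emph{sequence} we mean a list $\sigma=(i_1,\dots,i_m)$ of distinct elements of $V$, possibly empty. Its first $\ell$ elements form the sequence $\sigma_\ell$. A \emph{sequential scheme} specifies a share $\chi(i,\sigma)\ge0$ for each sequence $\sigma$ and each $i$ not in $\sigma$. This is what $i$ pays if it arrives next. For $\beta\ge1$, we call $\chi$ an \emph{$(\eta,\beta)$-sequential scheme} if the following hold for every sequence $\sigma=(i_1,\dots,i_m)$, with $S=\{i_1,\dots,i_m\}$.
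\begin{enumerate}
\item {\it $\eta$-summability:}
\[
\sum_{\ell=1}^m\chi(i_\ell,\sigma_{\ell-1})\le\eta f(S).
\]
\item {\it $\beta$-recovery:} For every $T\subseteq V\setminus S$,
\[
f(S\cup T)\le\beta\Big(f(S)+\sum_{i\in T}\chi(i,\sigma)\Big).
\]
\end{enumerate}
The first property is the weak summability of \cite{ADSY10}, which adapts a notion of Roughgarden and Sundararajan \cite{RS09}. The second says that the current quotes are high enough to serve any group of newcomers together.

Every cross-monotone, $\beta$-budget balanced scheme has $\beta$-recovery, where $\chi(i,\sigma)$ is the share of $i$ when it is appended to $\sigma$. To see this, append all of $T$ to $\sigma$. The shares now total at least $f(S\cup T)/\beta$. By cross-monotonicity the members of $S$ pay at most $f(S)$ in total, and each $i\in T$ pays at most $\chi(i,\sigma)$.

\begin{theorem}\label{th:main}
Let $f:2^V\to\mathbb R_{\ge0}$ be nondecreasing.
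\begin{enumerate}
\item[(a)] If $f$ has an $(\eta,\beta)$-sequential scheme, then $\kappa(f)\le\beta(1+\eta)$.
\item[(b)] If $f$ is subadditive, then it has an $(\eta,\beta)$-sequential scheme with $\eta=O(\log n)$ and $\beta=O(\kappa(f)\log^3n)$.
\end{enumerate}
Consequently, for subadditive $f$ the infimum of $\beta(1+\eta)$ over all sequential schemes lies between $\kappa(f)$ and $O(\kappa(f)\log^4n)$.
\end{theorem}

Part (a) is a short argument in the spirit of \cite{ADSY10,ADSY12}. Part (b) is our main result.

Part (a) completes Example 1. Let $M$ be the matching built greedily along $\sigma$. Put $\chi(e,\sigma)=1$ if $e$ meets no edge of $M$, and $\chi(e,\sigma)=0$ otherwise. The shares along $\sigma$ total $|M|\le f(S)$. The endpoints of $M$ cover $S$ and all edges of share $0$, so $f(S\cup T)\le2|M|+\sum_{e\in T}\chi(e,\sigma)$. This is a $(1,2)$-sequential scheme, and the gap is at most $4$.

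We discuss some consequences before giving the proof.

\subsection{Shares that do not depend on an order}
For $\beta\ge1$, an \emph{order-free $\beta$-scheme} consists of shares $\xi(i,S)\ge0$, for $i\in S$, such that for all disjoint $S,T$,
\[
\sum_{i\in S}\xi(i,S)\le f(S),\qquad
f(S\cup T)\le\beta\Big(f(S)+\sum_{i\in T}\xi(i,S\cup\{i\})\Big).
\]
This is an analogue, for abstract cost functions, of the strict cost shares that boosted sampling uses for independent demands \cite{GPRS04}.

\begin{corollary}\label{cor:free}
An order-free $\beta$-scheme implies $\kappa(f)\le2\beta$. Every nondecreasing subadditive $f$ has an order-free $O(\kappa(f)\log^4n)$-scheme.
\end{corollary}

The proof is in Appendix \ref{app:free}. With its first part we can show that Theorem \ref{th:main} must lose a nearly logarithmic factor.

\example{2}{Path cover in a tree: a loss of $\Omega(\log n/\log\log n)$}{Let $V$ be the node set of the complete $h$-ary tree of depth $h$, so that $h=\Theta(\log n/\log\log n)$. Let $f(S)$ be the least number of root-to-leaf paths that cover $S$. This function is nondecreasing and subadditive. It counts the members of $S$ that have no proper descendant in $S$. Give these members share $1$ and all others share $0$. A newcomer with a descendant in $S$ is already covered, so this is an order-free $1$-scheme, and $\kappa(f)\le2$.

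Now consider any $(\eta,\beta)$-sequential scheme. Let $\sigma$ be a path from the root to an internal node, and let $T$ consist of the children of that node. Recovery gives $h\le\beta(1+\sum_{i\in T}\chi(i,\sigma))$, so some child has share at least $1/\beta-1/h$. Start at the root and append such a child $h$ times. The final set has cost $1$, so summability gives $\eta\ge h/\beta-1$. That is, $\beta(1+\eta)\ge h$.}

\subsection{The structure of low-cost sets}
Call a set $B\subseteq V$ \emph{$(\Gamma,s)$-cheap} if
\[
f(T)\le\Gamma+s|T|\qquad\text{for all }T\subseteq B .
\]
Such a set behaves like a facility with opening cost $\Gamma$ that serves each client of $B$ at cost $s$. Theorem \ref{th:main}(b) follows from the fact that few such facilities are needed.

\begin{theorem}\label{th:containers}
There is an absolute constant $c\ge1$ with the following property. Let $f$ be nondecreasing and subadditive, and put $\kappa=\kappa(f)$. Let $k\ge f(\emptyset)$, $0<s\le k$ and $\Gamma=2\kappa\Lambda k$. Then there is a family $\cC=\cC(k,s)$ of $(\Gamma,s)$-cheap sets such that
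\[
\log_2|\cC|\le c\,\kappa\Lambda^3\,\frac ks ,
\]
and every $S$ with $f(S)\le k$ satisfies $|S\cap B|\ge|S|/2$ for some $B\in\cC$.
\end{theorem}

The bound depends on the cost of the sets $S$ and not on their cardinality, which may be far larger than $k/s$. We call the members of $\cC$ \emph{containers}, after the method of Balogh, Morris and Samotij \cite{BMS15} and Saxton and Thomason \cite{ST15}. The closest earlier statement that we know is a lemma of Campos and Samotij \cite{CS24}, which describes its containers by the behavior of their random subsets. Our proof does not use these results.

\subsection{Negatively correlated demands}
Suppose that a random set $S$ satisfies
\begin{equation}\label{eq:void}
\Pr(S\cap A=\emptyset)\le e^{-p(A)}\qquad\text{for all }A\subseteq V .
\end{equation}
This holds whenever $\Pr(S\cap A=\emptyset)\le\prod_{i\in A}(1-p_i)$ for all $A$. In particular it holds for independent, negatively associated, and negatively cylinder dependent sets with marginals $p$; see \cite{QS22} for these notions.

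\begin{theorem}\label{th:void}
Let $f$ be nondecreasing and subadditive, let $p\in[0,1]^V$, and let $S$ satisfy \eqref{eq:void}. Then
\[
\LP(p)\le O(\kappa(f)\log^5n)\cdot\E f(S).
\]
\end{theorem}

Suppose that every $f(x,\cdot)$ is nondecreasing and subadditive with gap at most $\kappa$. Then optimizing against any one distribution that has marginals $p$ and satisfies \eqref{eq:void} gives an $O(\kappa\log^5n)$-approximation for \eqref{eq:robust}. The proof of Theorem \ref{th:void} uses the gap only through the conclusion of Theorem \ref{th:containers}. Taking $S=R(p)$ therefore shows that the existence of containers also characterizes the gap, up to a polylogarithmic factor.

\subsection{Contention resolution}
Let $\mathcal A\subseteq2^V$ be nonempty and downward-closed, and let $P_{\mathcal A}$ be the convex hull of its indicator vectors. An \emph{$\alpha$-balanced contention resolution scheme} for a random set $S$ selects a random $I\subseteq S$ with $I\in\mathcal A$, such that $\Pr(i\in I)\ge\alpha\Pr(i\in S)$ for all $i$.

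\begin{corollary}\label{cor:crs}
Let $0<\alpha\le1$, and suppose that $R(p)$ has an $\alpha$-balanced scheme for every $p\in P_{\mathcal A}$. Then every random set that has marginals $p\in P_{\mathcal A}$ and satisfies \eqref{eq:void} has an $\Omega(\alpha/\log^5n)$-balanced scheme.
\end{corollary}

The proof, in Appendix \ref{app:crs}, combines Theorem \ref{th:void} with the duality argument of \cite{CVZ14,Dug20}.

\section{Proof of Theorem \ref{th:main}}
We begin with the easy direction.

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Let $R=R(p)$, and give each $i\in V$ an independent uniform time $\tau_i\in[0,1]$. Let $R_t$ be the set of elements of $R$ with time less than $t$. Let $\rho_t$ list them in order of time, and let $\rho_t^{-i}$ be this list with $i$ deleted if it is present. The process $(\rho_t^{-i})_t$ is independent of $\tau_i$ and of whether $i\in R$. Summability therefore gives
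\[
\eta\,\IND(p)\ \ge\ \E\sum_{i\in R}\chi(i,\rho^{-i}_{\tau_i})\ =\ \int_0^1\sum_{i\in V}p_i\,\E\chi(i,\rho_t^{-i})\,dt .
\]
For $i\notin R_t$ we have $\rho_t^{-i}=\rho_t$. Since shares are nonnegative, recovery gives, for every $T\subseteq V$,
\[
f(T)\le f(R_t\cup T)\le\beta\Big(f(R)+\sum_{i\in T}\chi(i,\rho_t^{-i})\Big).
\]
Draw $T$ from the worst-case distribution, independently of everything else. Taking expectations and integrating over $t$ yields $\LP(p)\le\beta(1+\eta)\IND(p)$.
\end{proof}

For the rest of the section $f$ is subadditive and $\kappa=\kappa(f)$. The difficulty in part (b) is that the hypothesis concerns product distributions, whereas a family of low-cost sets need not resemble one. The plan is as follows. We draw a random member of the family and reveal a small sample of it. Lemmas \ref{lem:cover} and \ref{lem:pin} show that the conditional marginals then define a product distribution of low cost. The bound on the gap converts this distribution into prices (Lemma \ref{lem:dual}), and the elements of low price form a container. There are few containers because there are few small samples. Finally, a weighted majority vote over the containers produces shares for an arbitrary order of arrival.

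\begin{lemma}\label{lem:dual}
For every $q\in[0,1]^V$ there are $\gamma\ge0$ and $\lambda\in\mathbb R_{\ge0}^V$ such that $\gamma+\lambda\cdot q=\LP(q)$, and $f(T)\le\gamma+\lambda(T)$ for all $T\subseteq V$.
\end{lemma}
\begin{proof}
Since $f$ is nondecreasing, the linear program that defines $\LP(q)$ keeps its value when the constraints $\Pr(i\in S)=q_i$ are relaxed to $\Pr(i\in S)\le q_i$. Take an optimal dual solution of the relaxed program. The dual constraint for $T=\emptyset$ gives $\gamma\ge0$.
\end{proof}

The next lemma covers an independent sample by a few copies of a correlated set.

\begin{lemma}\label{lem:cover}
Let $W$ be a random set such that $f(W)\le k$ always holds. Define the random variables
\[
w_i=\Pr\big(i\in W\ \big|\ W\cap\{1,\dots,i-1\}\big).
\]
If $q\in[0,1]^V$ satisfies $\Pr(w_i<q_i)\le1/2$ for every $i$, then $\IND(q)\le2\Lambda k$.
\end{lemma}
\begin{proof}
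Take independent copies $W^1,\dots,W^\Lambda$ of $W$, with conditional probabilities $w_i^j$. We reveal them one element at a time and build a set $R$ as we go. When element $i$ is reached, the numbers $w_i^1,\dots,w_i^\Lambda$ are known. If $q_i=0$, leave $i$ out of $R$. Otherwise there are two cases.
\begin{itemize}
\item If some $j$ has $w_i^j\ge q_i$, take the first such $j$. Put $i$ in $R$ if $i\in W^j$ and a fresh coin of bias $q_i/w_i^j$ comes up heads.
\item If there is no such $j$, call $i$ \emph{stranded}. Put $i$ in $R$ if a fresh coin of bias $q_i$ comes up heads.
\end{itemize}
Given everything revealed for the elements $1,\dots,i-1$, the probability that $i\in R$ is exactly $q_i$. So $R$ has the distribution of $R(q)$.

Every element of $R$ that is not stranded lies in $W^1\cup\dots\cup W^\Lambda$. The variables $w_i^1,\dots,w_i^\Lambda$ are independent, so $i$ is stranded with probability at most $2^{-\Lambda}\le1/n$. If $q_i>0$, then $i\in W$ with positive probability, and hence $f(\{i\})\le k$. By subadditivity, $\E f(R)\le\Lambda k+k\le2\Lambda k$.
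\end{proof}

To meet the hypothesis of Lemma \ref{lem:cover} we condition on samples. The potential argument below is a version of the one used for pinning and correlation rounding \cite{Mon08,RT12}.

\paragraph{Sampling:} Let $S$ be a random set of fixed size $m\ge1$, and let $0<\delta<1$. Given $S$, form $W_1,W_2,\dots$ independently, each by keeping every element of $S$ independently with probability $\delta$. Let $\cF_t$ be the $\sigma$-field generated by $W_1,\dots,W_t$. Put
\[
\mu_i^t=\Pr(i\in S\mid\cF_t),\qquad
\tilde\mu_i^t=\Pr\big(i\in S\ \big|\ \cF_t,\ W_{t+1}\cap\{1,\dots,i-1\}\big).
\]
Call $i$ \emph{unstable at time $t$} if $\Pr(\tilde\mu_i^t<\mu_i^t/2\mid\cF_t)>1/2$, and \emph{stable} otherwise. This is determined by $\cF_t$.

\begin{lemma}\label{lem:pin}
Let $N=80\Lambda$. There is a $t\in\{0,\dots,N-1\}$ such that the expected number of elements of $S$ that are unstable at time $t$ is at most $m/8$.
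\end{lemma}
\begin{proof}
Let $\varphi(y)=y\ln y$, with $\varphi(0)=0$, and let $\Phi_t=\sum_i\E\varphi(\mu_i^t)$. Since $\sum_i\mu_i^0=m$, convexity gives $\Phi_0\ge m\ln(m/n)\ge-m\ln n$. Also $\Phi_N\le0$. Hence some $t<N$ has
\[
\Phi_{t+1}-\Phi_t\le\frac{m\ln n}{N}.
\]
Fix this $t$. The variables $\mu_i^t,\tilde\mu_i^t,\mu_i^{t+1}$ form a martingale, so $\E\varphi(\tilde\mu_i^t)\le\E\varphi(\mu_i^{t+1})$.

The function $\psi(y)=y\ln y-y+1$ is nonnegative, and it exceeds $1/7$ on $[0,1/2]$. When $\mu_i^t>0$, the martingale property gives
\[
\E\big[\varphi(\tilde\mu_i^t)-\varphi(\mu_i^t)\ \big|\ \cF_t\big]
=\mu_i^t\ \E\big[\psi(\tilde\mu_i^t/\mu_i^t)\ \big|\ \cF_t\big].
\]
This quantity is nonnegative, and it is at least $\mu_i^t/14$ if $i$ is unstable. When $\mu_i^t=0$, the left side vanishes and $i$ is stable. So the expected number of unstable elements of $S$ is
\[
\E\sum_{i\text{ unstable}}\mu_i^t\ \le\ 14(\Phi_{t+1}-\Phi_t)\ \le\ \frac{14\ln2}{80}\,m\ <\ \frac m8. \qedhere
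\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:containers}]
Put $r=\lceil16\Gamma/s\rceil$, $N=80\Lambda$ and $\varepsilon=\frac14(n+1)^{-4Nr}$. We first prove the following claim.

\smallskip
\emph{Let $m>r$, and let $\mathcal S$ be a nonempty family of $m$-element sets of cost at most $k$. Then some $(\Gamma,s)$-cheap set $B$ satisfies $|S\cap B|\ge m/2$ for at least $\varepsilon|\mathcal S|$ members $S$ of $\mathcal S$.}
\smallskip

Let $S$ be uniform on $\mathcal S$. Sample as above with $\delta=r/m$, and take $t$ from Lemma \ref{lem:pin}. Let $X=W_1\cup\dots\cup W_t$. All members of $\mathcal S$ have the same size, so all those that contain $X$ are equally likely to have produced $W_1,\dots,W_t$. Thus, given $\cF_t$, the set $S$ is uniform on the members that contain $X$. In particular $X$ alone determines the numbers $\mu_i^t$ and the set of stable elements. Define
\[
q_i=\begin{cases}\delta\mu_i^t/2&\text{if $i$ is stable at time $t$},\\ 0&\text{otherwise.}\end{cases}
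\]

Condition on $\cF_t$ and apply Lemma \ref{lem:cover} to $W=W_{t+1}$. We have $f(W)\le f(S)\le k$ and $w_i=\delta\tilde\mu_i^t$. The hypothesis on $q$ holds for stable elements by definition, and trivially for the others. Therefore
\[
\LP(q)\le\kappa\,\IND(q)\le2\kappa\Lambda k=\Gamma .
\]
For each possible $X$, fix $(\gamma,\lambda)$ as in Lemma \ref{lem:dual}, and let
\[
B(X)=\{i\in V:\lambda_i\le s\}.
\]
This set is $(\Gamma,s)$-cheap because $\gamma\le\Gamma$. Since also $\lambda\cdot q\le\Gamma$,
\[
\sum_{i\text{ stable},\ i\notin B(X)}\mu_i^t\ \le\ \frac{2\Gamma}{\delta s}\ \le\ \frac m8 .
\]
Together with Lemma \ref{lem:pin}, this gives $\E|S\setminus B(X)|\le m/4$. Moreover $\E|X|\le N\delta m=Nr$. By Markov's inequality, with probability at least $1/4$ we have both $|S\cap B(X)|\ge m/2$ and $|X|\le4Nr$. At most $(n+1)^{4Nr}$ subsets of $V$ have size at most $4Nr$. So one of them, say $X_0$, satisfies $\Pr(|S\cap B(X_0)|\ge m/2)\ge\varepsilon$. This proves the claim.

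For each $m>r$, start with all $m$-element sets of cost at most $k$. Apply the claim, put $B$ in $\cC$, discard the sets with at least half of their elements in $B$, and repeat. Since $2^n(1-\varepsilon)^{n/\varepsilon}<1$, nothing remains after $n/\varepsilon$ rounds. Finally, put in $\cC$ every set of size at most $r$ and cost at most $k$. These sets are cheap because $k\le\Gamma$. Altogether
\[
|\cC|\le4n^2(n+1)^{4Nr}+(n+1)^r\le(n+1)^{4Nr+4}.
\]
We have $\log_2(n+1)\le2\Lambda$ and $r\le17\Gamma/s=34\kappa\Lambda k/s$, so the stated bound follows.
\end{proof}

The next lemma adapts the weighted majority algorithm of Littlestone and Warmuth \cite{LW94}. The point is that Theorem \ref{th:containers} can be applied to the algorithm's own set of mistakes.

\begin{lemma}\label{lem:predict}
Let $k,s,\Gamma,\cC$ be as in Theorem \ref{th:containers}. One can assign a set $P_{k,s}(\sigma)\subseteq V$ to every sequence $\sigma$ so that:
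\begin{enumerate}
\item[(i)] each $P_{k,s}(\sigma)$ is $(3\Lambda\Gamma,s)$-cheap;
\item[(ii)] if $\sigma=(i_1,\dots,i_m)$ and $f(\{i_1,\dots,i_m\})\le k$, then at most $6\log_2|\cC|$ indices $\ell$ have $i_\ell\notin P_{k,s}(\sigma_{\ell-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with weight $1$ on each container, and read $\sigma$ from left to right. At any moment, let $P$ be the set of elements $i$ such that the containers containing $i$ carry at least a quarter of the total weight. If the next element lies outside $P$, call it a \emph{mistake} and double the weight of every container that contains it. Otherwise change nothing. Let $P_{k,s}(\sigma)$ be the set $P$ after $\sigma$ has been read.

For (i), averaging shows that every subset of $P$ has at least a quarter of its elements in a single container. Since $(3/4)^{3\Lambda}n<1$, the set $P$ is covered by $3\Lambda$ containers. Divide any $T\subseteq P$ among these containers and use subadditivity.

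For (ii), suppose that there are $M$ mistakes. Each multiplies the total weight by at most $5/4$. The mistakes form a set of cost at most $k$, so some container contains at least $M/2$ of them. Its final weight is at least $2^{M/2}$. Hence $2^{M/2}\le|\cC|(5/4)^M$. Since $\frac12-\log_2\frac54>\frac16$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Let $\sigma$ be a sequence with underlying set $S$. Its \emph{level} is $0$ if $f(S)=0$. Otherwise its level is the number $k\in\{2^a:a\in\mathbb Z\}$ with $f(S)\le k<2f(S)$.

We define a price $\pi(i,\sigma)$ for each $i\notin S$. At level $0$, let $\pi(i,\sigma)=f(\{i\})$. At level $k>0$, put $s_j=2^{-j}k$ for $j=0,\dots,\Lambda$, and let $\pi(i,\sigma)$ be the smallest $s_j$ such that $i\in P_{k,s_j}(\sigma)$. If there is no such $s_j$, let $\pi(i,\sigma)=f(\{i\})$. The shares are
\[
\chi(i,\sigma)=\frac{\pi(i,\sigma)}{\beta},\qquad\text{where }\beta=25\kappa\Lambda^3 .
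\]

\emph{Recovery.} At level $0$ this is immediate from subadditivity. At level $k>0$, group the elements of $T$ by the index $j$ that defines their price, and treat the remaining elements as singletons. Subadditivity and Lemma \ref{lem:predict}(i) give
\begin{align*}
f(S\cup T)&\le f(S)+(\Lambda+1)\cdot3\Lambda\cdot2\kappa\Lambda k+\sum_{i\in T}\pi(i,\sigma)\\
&\le25\kappa\Lambda^3f(S)+\sum_{i\in T}\pi(i,\sigma),
\end{align*}
where we used $\Lambda+1\le2\Lambda$ and $k<2f(S)$. This is $\beta$-recovery.

\emph{Summability.} Let $\sigma=(i_1,\dots,i_m)$. The levels of its prefixes are nondecreasing. Their distinct positive values are powers of two less than $2f(S)$, so these values total at most $4f(S)$.

If step $\ell$ raises the level to $k$, then $\pi(i_\ell,\sigma_{\ell-1})\le k$, because both the old level and $f(\{i_\ell\})$ are at most $k$. Such steps contribute at most $4f(S)$ in total. A step that stays at level $0$ contributes nothing.

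Now fix $k>0$, and consider the steps $\ell$ for which $\sigma_{\ell-1}$ and $\sigma_\ell$ both have level $k$. For such a step $f(\{i_\ell\})\le k$, and
\begin{equation}\label{eq:layers}
\pi(i_\ell,\sigma_{\ell-1})\ \le\ s_\Lambda+\sum_{j=0}^{\Lambda}s_j\,\mathbf 1\big[i_\ell\notin P_{k,s_j}(\sigma_{\ell-1})\big].
\end{equation}
Indeed, if the price is defined by the index $a$, then the indicators with $j>a$ all equal $1$, and $s_\Lambda+\sum_{j>a}s_j=s_a$. If it is defined by no index, the right side is at least $s_0=k$.

All these steps lie in the longest prefix of level $k$, which has cost at most $k$. By Lemma \ref{lem:predict}(ii) and Theorem \ref{th:containers}, the $j$th indicator equals $1$ in at most $6c\kappa\Lambda^3k/s_j$ of them. Since $ns_\Lambda\le k$, these steps contribute at most
\[
k+6c\kappa\Lambda^3(\Lambda+1)k=O(\kappa\Lambda^4k).
\]
Summing over the levels, the prices along $\sigma$ total $O(\kappa\Lambda^4)f(S)$. Hence the shares total $O(\Lambda)f(S)$.
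\end{proof}

\section{Negatively correlated distributions}
Condition \eqref{eq:void} only controls the probability that $S$ lies inside one fixed set. Containers reduce Theorem \ref{th:void} to a union bound over few events of that form.

\begin{proof}[Proof of Theorem \ref{th:void}]
Put $\kappa=\kappa(f)$ and $k=2\,\E f(S)$. Suppose first that $k=0$. By \eqref{eq:void}, every $i$ with $p_i>0$ lies in $S$ with positive probability, so $f(\{i\})=0$. Also $f(\emptyset)=0$, and subadditivity gives $\LP(p)=0$.

Now let $k>0$. Then $k\ge f(\emptyset)$ and $\Pr(f(S)\le k)\ge1/2$. Put $\Gamma=2\kappa\Lambda k$. For $j=0,\dots,\Lambda$, put $s_j=2^{-j}k$ and $\cC_j=\cC(k,s_j)$. Every set of cost at most $k$ lies in a union of $\Lambda+1$ members of $\cC_j$, as one sees by applying Theorem \ref{th:containers} repeatedly to the part not yet covered. Hence one such union $U_j$ satisfies
\[
\tfrac12|\cC_j|^{-(\Lambda+1)}\ \le\ \Pr(S\subseteq U_j)\ \le\ e^{-p(V\setminus U_j)}.
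\]
Taking logarithms gives
\begin{equation}\label{eq:outside}
s_j\,p(V\setminus U_j)=O(\kappa\Lambda^4k).
\end{equation}

Let $\pi_i$ be the smallest $s_j$ with $i\in U_j$, and let $\pi_i=f(\{i\})$ if there is none. Each $U_j$ is $((\Lambda+1)\Gamma,s_j)$-cheap. So $f(T)\le(\Lambda+1)^2\Gamma+\pi(T)$ for every $T$, and therefore
\[
\LP(p)\le(\Lambda+1)^2\Gamma+\pi\cdot p .
\]
As in \eqref{eq:layers},
\[
\pi_i\le s_\Lambda+\sum_{j=0}^\Lambda s_j\mathbf 1[i\notin U_j]+\big(f(\{i\})-k\big)^+ .
\]
By \eqref{eq:outside}, the first two terms contribute $O(\kappa\Lambda^5k)$ to $\pi\cdot p$.

For the last term, let $A_y=\{i:f(\{i\})>y\}$. If $y\ge k$, then
\[
1-e^{-p(A_y)}\le\Pr(S\cap A_y\ne\emptyset)\le\Pr(f(S)>y)\le\tfrac12 .
\]
Since $-\ln(1-z)\le2z$ on $[0,1/2]$, we get $p(A_y)\le2\Pr(f(S)>y)$. Thus
\[
\sum_ip_i\big(f(\{i\})-k\big)^+=\int_k^\infty p(A_y)\,dy\le2\,\E f(S)=k .
\]
Altogether $\LP(p)=O(\kappa\Lambda^5k)$.
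\end{proof}

\begin{thebibliography}{99}
\bibitem{ADSY10} S.~Agrawal, Y.~Ding, A.~Saberi, and Y.~Ye. Correlation robust stochastic optimization. In \emph{SODA}, 2010. arXiv:0902.1792.
\bibitem{ADSY12} S.~Agrawal, Y.~Ding, A.~Saberi, and Y.~Ye. Price of correlations in stochastic optimization. \emph{Operations Research}, 60(1):150--162, 2012.
\bibitem{BMS15} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28, 2015.
\bibitem{CS24} M.~Campos and W.~Samotij. Towards an optimal hypergraph container lemma. arXiv:2408.06617, 2024.
\bibitem{CVZ14} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM J. Comput.}, 43(6), 2014.
\bibitem{Dug20} S.~Dughmi. The outer limits of contention resolution on matroids and connections to the secretary problem. In \emph{ICALP}, 2020.
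\bibitem{GPRS04} A.~Gupta, M.~P\'al, R.~Ravi, and A.~Sinha. Boosted sampling: approximation algorithms for stochastic optimization. In \emph{STOC}, 2004.
\bibitem{IMM08} N.~Immorlica, M.~Mahdian, and V.~Mirrokni. Limitations of cross-monotonic cost-sharing schemes. \emph{ACM Trans. Algorithms}, 4(2), 2008.
\bibitem{LW94} N.~Littlestone and M.~Warmuth. The weighted majority algorithm. \emph{Information and Computation}, 108(2), 1994.
\bibitem{Mon08} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommunications}, 19(4), 2008.
\bibitem{QS22} F.~Qiu and S.~Singla. Submodular dominance and applications. arXiv:2207.04957, 2022.
\bibitem{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.
\bibitem{RS09} T.~Roughgarden and M.~Sundararajan. Quantifying inefficiency in cost-sharing mechanisms. \emph{J. ACM}, 56(4), 2009.
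\bibitem{ST15} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201, 2015.
\bibitem{Yan11} Q.~Yan. Mechanism design via correlation gap. In \emph{SODA}, 2011.
\end{thebibliography}

\appendix

\section{Proof of Corollary \ref{cor:free}}\label{app:free}
Let $\xi$ be an order-free $\beta$-scheme, and let $R=R(p)$. Every $T\subseteq V$ satisfies
\[
f(T)\le\beta\Big(f(R)+\sum_{i\in T}\xi(i,R\cup\{i\})\Big).
\]
The set $R\cup\{i\}$ is independent of the event $i\in R$, so
\[
\sum_ip_i\,\E\,\xi(i,R\cup\{i\})=\E\sum_{i\in R}\xi(i,R)\le\IND(p).
\]
Drawing $T$ from the worst-case distribution, independently of $R$, gives $\LP(p)\le2\beta\,\IND(p)$.

For the second part, take the $(\eta,\beta)$-sequential scheme $\chi$ of Theorem \ref{th:main}(b). We may assume $\eta\ge1$. Let $\xi(i,S)$ be $1/\eta$ times the expected payment of $i$ when $S$ arrives in uniformly random order. By summability, these shares total at most $f(S)$.

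Give the elements of $S$ independent uniform times in $[0,1]$, and let $t$ be one more independent uniform time. Let $\rho$ list, in order of time, the set $S'$ of elements of $S$ that precede $t$. For $i\notin S$ we have $\E\chi(i,\rho)=\eta\,\xi(i,S\cup\{i\})$. For $T$ disjoint from $S$, subadditivity and recovery give
\[
f(S\cup T)\le f(S)+f(S'\cup T)\le(1+\beta)f(S)+\beta\sum_{i\in T}\chi(i,\rho).
\]
Taking expectations shows that $\xi$ is an order-free $2\beta\eta$-scheme. \qed

\section{Proof of Corollary \ref{cor:crs}}\label{app:crs}
For $w\in\mathbb R_{\ge0}^V$, let $f_w(S)=\max\{w(I):I\subseteq S,\ I\in\mathcal A\}$. This function is nondecreasing and subadditive. Fix $q\in[0,1]^V$, and draw a set from the worst-case distribution for $f_w$ with marginals $q$. Let $y$ be the vector of marginals of a best feasible subset of this set. Then $y\in P_{\mathcal A}$, $y\le q$ and $\LP(q)=w\cdot y$. The scheme for $R(y)$ gives $\IND(q)\ge\IND(y)\ge\alpha\,w\cdot y$. Hence $\kappa(f_w)\le1/\alpha$.

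Now let $S$ have marginals $p\in P_{\mathcal A}$ and satisfy \eqref{eq:void}. Since $p$ is a convex combination of feasible sets, $\LP(p)\ge w\cdot p$. Theorem \ref{th:void} gives
\[
\E f_w(S)\ge\alpha'\,w\cdot p\qquad\text{for all }w\ge0,
\]
where $\alpha'=\Omega(\alpha/\log^5n)$ does not depend on $w$. Consider the vectors $(\Pr(i\in I))_{i\in V}$ obtained from all randomized rules that select a feasible $I\subseteq S$. They form a downward-closed polytope in $\mathbb R_{\ge0}^V$, over which the maximum of the linear function $w\ge0$ is $\E f_w(S)$. By the separating hyperplane theorem, this polytope contains $\alpha'p$. \qed

\end{document}
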